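\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Gg}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\Tla}{\widetilde\lambda}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Inessential Hamiltonian circle actions and the Cartan form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\om)$ be a closed symplectic manifold. K\k{e}dra and McDuff
showed that a nontrivial circle subgroup that is null homotopic in
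$\Gg=\Ham(M,\om)$ determines an element $\rho\in\pi_3(\Gg)$ of infinite
order, whose delooping is nonzero in $H_4(B\Gg;\Q)$. We give a short
proof of their theorem. It rests on the product formula for the Cartan
$3$--form. Together with Stokes' theorem, this formula shows that the
period of the form on $\rho$ is $-2\int_M H^2\om^n$, where $H$ is the
normalized Hamiltonian of the action. The same formula shows that
$\rho$ survives in the homology of $B\Gg$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of results}

This note concerns the way in which compact symmetries of a closed
symplectic $2n$--manifold $(M,\om)$ contribute to the topology of its
group $\Gg:=\Ham(M,\om)$ of Hamiltonian diffeomorphisms.
Reznikov~\cite{Rez} observed that $\Gg$, like a compact Lie group,
carries a closed bi-invariant $3$--form, the \emph{Cartan form}. He used
it to detect $\pi_3$ of the compact simple subgroups of $\Gg$.
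K\k{e}dra and McDuff~\cite{KM} then found that a single circle subgroup
produces a nontrivial element of $\pi_3(\Gg)$, provided that it
contracts in $\Gg$. They identified this element with a secondary
Whitehead product in $B\Gg$, and detected the product by a
characteristic class of the universal Hamiltonian fibration. These
classes were studied further in~\cite{GKT}, but we know of no other
proof of the theorem.

We show that one can instead integrate the Cartan form directly over the
map that defines the element. That map is a commutator on a solid torus,
so the integrand is exact. The integral therefore depends only on the
boundary values, which lie in the circle subgroup.

\subsection{Circle actions}

Regard $S^1$ as the boundary of the unit disc $D^2\subset\mathbb C$, and
write $e$ for the identity of $\Gg$. Let $\la\colon S^1\to\Gg$ be a
homomorphism that is \emph{inessential}, meaning that it has a
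continuous extension $\Tla\colon D^2\to\Gg$. On the solid torus
$N:=D^2\times S^1$ put
\begin{equation}\label{eq:rho}
\rho(z,w):=\Tla(z)\,\la(w)\,\Tla(z)^{-1}\la(w)^{-1}.
\end{equation}
This equals $e$ on
$A:=(\p D^2\times S^1)\cup(D^2\times\{1\})$. Since $N/A=S^3$, we obtain
a class $\rho\in\pi_3(\Gg)$, and hence a class
$\overline\rho\in\pi_4(B\Gg)\cong\pi_3(\Gg)$.

\begin{theorem}[K\k{e}dra--McDuff {\cite[Theorem 1.1]{KM}}]\label{thm:main}
For every closed symplectic manifold $(M,\om)$ and every nontrivial
inessential homomorphism $\la\colon S^1\to\Gg=\Ham(M,\om)$:
\begin{enumerate}
\item[(i)] the class $\rho\in\pi_3(\Gg)$ does not depend on $\Tla$;
\item[(ii)] $\rho$ has infinite order;
\item[(iii)] the Hurewicz image of $\overline\rho$ in $H_4(B\Gg;\Q)$ is
not zero.
\end{enumerate}
\end{theorem}

The main step is the following formula. Here $\chi$ is the Cartan form,
defined in~\eqref{eq:chi}, and $H$ is the Hamiltonian of mean zero that
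generates the flow $t\mapsto\la(e^{2\pi it})$.\footnote{A continuous
action of $S^1$ by diffeomorphisms is smooth \cite[Ch.~V]{MZ}, and a
smooth path in $\Gg$ is a Hamiltonian isotopy \cite[Ch.~10]{MS}. Thus
$H$ exists. If $M$ is disconnected, ``mean zero'' refers to each
component.}

\begin{prop}\label{prop:period}
If $\Tla$ is smooth, then
$$
\int_N\rho^*\chi=-2\int_M H^2\,\om^n .
$$
\end{prop}

\begin{remark}
The tools are classical. The form $\chi$ on $\Gg$ is
Reznikov's~\cite[\S1]{Rez}. Lemma~\ref{le:PW} is the identity of
Polyakov--Wiegmann~\cite{PW}, which is also part of the Bott--Shulman
cocycle; see \cite[\S4]{J}. Weinstein~\cite{We} and Jeffrey~\cite{J}
apply it to commutators in their work on moduli spaces of flat
connections. Lemma~\ref{le:susp} is a special case of G.~W.~Whitehead's
theorem on the homology suspension~\cite{Wh}. Both lemmas are proved
below. Our contribution is to combine them with the calculation in
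Proposition~\ref{prop:period}.
\end{remark}

Proposition~\ref{prop:period} is proved in Section~\ref{S:cartan} and
Theorem~\ref{thm:main} in Section~\ref{S:class}. Homology and cohomology
have real coefficients unless otherwise indicated.

\section{The Cartan form}\label{S:cartan}

We use two standard facts.

\smallskip
\noindent{\bf (F1)} $\Gg$ is a connected metrizable Fr\'echet Lie group
\cite{RS}, \cite[\S43]{KrM}.\footnote{Its manifold topology is the
$C^\infty$ topology by \cite{Ono}. That theorem is not needed here:
because the flux group is countable, the two topologies admit the same
continuous maps from simplices, and so give the same homotopy and
homology groups for $\Gg$ and $B\Gg$.} Its Lie algebra $\fg$ is the space
of functions on $M$ of mean zero, and $\Ad_gF=F\circ g^{-1}$.

\smallskip
\noindent{\bf (F2)} The homology of a Fr\'echet manifold can be computed
with smooth singular simplices.\footnote{The usual proof applies. The
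claim holds for convex open subsets of a chart, and extends to all open
sets by the Mayer--Vietoris sequence and direct limits.} Hence closed
forms define singular cohomology classes by integration, and exact forms
define the zero class. Also, a smooth null homotopic loop in such a
manifold bounds a smooth disc~\cite{Wo}.

\subsection{A general identity}

Since $\Gg$ preserves $\om^n$, the inner product
$$
\langle F,G\rangle:=\int_M FG\,\om^n
$$
on $\fg$ is $\Ad$--invariant. Therefore $\langle F,[G,K]\rangle$ is
alternating in $F,G,K$. We extend $\langle\cdot,\cdot\rangle$ and
$[\cdot,\cdot]$ to $\fg$--valued forms by the wedge product. Then
$$
T(\xi,\eta,\zeta):=\langle\xi,[\eta,\zeta]\rangle
$$
is \emph{symmetric} in the $\fg$--valued $1$--forms $\xi,\eta,\zeta$.
Let $\theta=g^{-1}dg$ be the Maurer--Cartan form of $\Gg$, so that
$d\theta=-\frac12[\theta,\theta]$. The Cartan form is
\begin{equation}\label{eq:chi}
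\chi:=\tfrac16\,T(\theta,\theta,\theta).
\end{equation}
It is closed, since by invariance and the Jacobi identity
$$
d\chi=-\tfrac1{12}\langle[\theta,\theta],[\theta,\theta]\rangle
=-\tfrac1{12}\langle\theta,[\theta,[\theta,\theta]]\rangle=0 .
$$

For smooth maps $f,g$ from a manifold to $\Gg$, let $fg$ be their
pointwise product and define the $2$--form
$$
\beta(f,g):=\langle f^{-1}df,\;dg\,g^{-1}\rangle .
$$

\begin{lemma}\label{le:PW}
$(fg)^*\chi=f^*\chi+g^*\chi-d\beta(f,g)$.
\end{lemma}

\begin{proof}
Put $\xi=f^{-1}df$ and $\eta=dg\,g^{-1}$. Then
$(fg)^*\theta=\Ad_{g^{-1}}(\xi+\eta)$ and $g^*\theta=\Ad_{g^{-1}}\eta$.
As $T$ is invariant and symmetric,
$$
(fg)^*\chi=f^*\chi+g^*\chi
+\tfrac12T(\xi,\xi,\eta)+\tfrac12T(\xi,\eta,\eta).
$$
The Maurer--Cartan equations $d\xi=-\frac12[\xi,\xi]$ and
$d\eta=\frac12[\eta,\eta]$ show that the last two terms add up to
$-\langle d\xi,\eta\rangle+\langle\xi,d\eta\rangle
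=-d\langle\xi,\eta\rangle$.
\end{proof}

\subsection{Calculations for circle actions}

\begin{proof}[Proof of Proposition~\ref{prop:period}]
Define $a,b\colon N\to\Gg$ by $a(z,w)=\Tla(z)$ and $b(z,w)=\la(w)$. Then
\eqref{eq:rho} says that $ab=\rho\cdot(ba)$. Expanding both sides by
Lemma~\ref{le:PW} and cancelling $a^*\chi+b^*\chi$ gives
$$
\rho^*\chi=d\bigl(\beta(b,a)-\beta(a,b)+\beta(\rho,ba)\bigr).
$$
On the boundary torus use the oriented coordinates $s,t\in\R/\Z$, where
$(z,w)=(e^{2\pi is},e^{2\pi it})$. There $\rho$ is constant, so
$\beta(\rho,ba)=0$. Moreover
$$
a^{-1}da=da\,a^{-1}=H\,ds,\qquad b^{-1}db=db\,b^{-1}=H\,dt,
$$
so $\beta(a,b)=-\beta(b,a)=\langle H,H\rangle\,ds\wedge dt$. By Stokes'
theorem, $\int_N\rho^*\chi=-2\langle H,H\rangle$.
\end{proof}

\begin{example}
The calculation is valid in any Lie group with an invariant inner
product. For the unit quaternions with the Euclidean inner product,
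$\chi$ is twice the volume form, and so has integral $4\pi^2$. The
standard circle has $H=2\pi i$, so the period of $\rho$ is $-8\pi^2$.
Thus $\rho$ is twice a generator of $\pi_3(SU(2))$. This agrees with the
degree of the conjugation map $SU(2)/S^1\times S^1\to SU(2)$.
\end{example}

\section{The classifying space}\label{S:class}

We now pass from $\Gg$ to $B\Gg$ and complete the proof. We then compare
it with the original argument.

\subsection{Primitive classes}

Let $m,p_1,p_2\colon\Gg\times\Gg\to\Gg$ be the product and the two
projections. A class $c\in H^3(\Gg)$ is \emph{primitive} if
$m^*c=p_1^*c+p_2^*c$.

We take for $B\Gg$ the bar construction \cite{Mi,Se}. It is the union of
the images $B_k$ of the spaces $\Delta^k\times\Gg^k$, and has the
following properties:
\begin{itemize}
\item $B_1$ is the reduced suspension $\Sigma\Gg$, and suspension
followed by the inclusion $B_1\subset B\Gg$ gives the isomorphism
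$\pi_3(\Gg)\cong\pi_4(B\Gg)$;
\item $B_k/B_{k-1}=\Sigma^k(\Gg^{\wedge k})$, and $B_{k-1}\subset B_k$ is
a cofibration because $\Gg$ is a metrizable manifold;
\item the three sides of $\Delta^2\times\Gg^2$ are attached to $B_1$ by
$p_2$, $m$ and $p_1$.
\end{itemize}

\begin{lemma}\label{le:susp}
If a primitive class $c\in H^3(\Gg)$ is nonzero on $x\in H_3(\Gg)$, then
$x$ has nonzero image under $H_3(\Gg)\cong H_4(B_1)\to H_4(B\Gg)$.
\end{lemma}

\begin{proof}
Since $\Gg$ is connected, the K\"unneth formula gives
$H_i(B_k,B_{k-1})=0$ for $i<2k$. In particular $H_5(B_k,B_{k-1})=0$ for
$k\ge3$, so $H_4(B_2)\to H_4(B\Gg)$ is injective. Hence the kernel of
$H_4(B_1)\to H_4(B\Gg)$ is the image of
$$
\p\colon H_5(B_2,B_1)\longrightarrow H_4(B_1)\cong H_3(\Gg).
$$
Every element of $H_5(B_2,B_1)\cong H_3(\Gg\wedge\Gg)$ has the form
$[\Delta^2]\times y$ with $y\in H_3(\Gg\times\Gg)$, and its boundary is
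$p_{2*}y-m_*y+p_{1*}y$. Being primitive, $c$ vanishes on all such
boundaries. So $x$ is not one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Any other extension of $\la$ can be written as $\Tla k$, where
$k\colon D^2\to\Gg$ equals $e$ on $\p D^2$. For $u\in[0,1]$ let
$\la_u(w):=\Tla((1-u)w+u)$. Then $\la_0=\la$, $\la_1\equiv e$ and
$\la_u(1)=e$. The maps
$$
(z,w)\longmapsto
\Tla(z)\,\bigl(k(z)\la_u(w)k(z)^{-1}\la_u(w)^{-1}\bigr)\,
\Tla(z)^{-1}\rho(z,w)
$$
all send $A$ to $e$. For $u=0$ we get the map \eqref{eq:rho} built from
$\Tla k$, and for $u=1$ we get $\rho$.

(ii) By (i) and (F2) we may take $\Tla$ to be smooth. Let
$x\in H_3(\Gg)$ be the Hurewicz image of $\rho$. The quotient map
$(N,\p N)\to(S^3,*)$ has degree one, so Proposition~\ref{prop:period}
gives
$$
[\chi](x)=-2\int_M H^2\om^n .
$$
This is nonzero, because $\om^n$ is a volume form and $H\not\equiv0$
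when $\la$ is nontrivial. Thus $x\ne0$, and $\rho$ has infinite order.

(iii) Lemma~\ref{le:PW} with $f=p_1$ and $g=p_2$ shows that $[\chi]$ is
primitive. By Lemma~\ref{le:susp}, the image of $x$ in $H_4(B\Gg;\R)$ is
nonzero. This image is the Hurewicz image of $\overline\rho$, which is
therefore also nonzero in $H_4(B\Gg;\Q)$.
\end{proof}

\subsection{Relation to the proof of K\k{e}dra and McDuff}

Both proofs end with the positivity of $\int_MH^2\om^n$, and our homotopy
in (i) is an explicit version of the Samelson product argument in
\cite[Remark~1.2(i)]{KM}. The difference lies in how one gets from $\rho$
to this integral. In \cite{KM} there are three steps:
\begin{enumerate}
\item[(a)] a secondary Whitehead product is constructed in $B\Gg$ and
identified with the commutator map (Propositions 2.1 and 2.2 there);
\item[(b)] the coupling class is constructed on the universal
$M$--bundle by means of the Leray--Serre spectral sequence
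(Proposition 3.1);
\item[(c)] fiber integrals of its powers are computed in equivariant de
Rham cohomology (Lemma 3.6).
\end{enumerate}
Quoting the Chern--Weil classes of \cite{Rez} would shorten (b) and (c),
but would leave (a), the longest step. The proof above needs none of the
three: they are replaced by Lemma~\ref{le:PW}, Stokes' theorem on a solid
torus, and the exact sequence of the pair $(B_2,B_1)$. It does use the
smooth structure of $\Gg$ and the nondegeneracy of $\om$, so we make no
claim about the separate c-symplectic statements in \cite{KM}.

\end{document}
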